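\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathscr H}
\newcommand{\FF}{\mathscr F}
\newcommand{\DD}{\mathscr D}
\newcommand{\KK}{\mathscr K}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\ess}{\sigma_{\rm ess}}
\newcommand{\ad}{a^\dagger}

\title{\sc A short proof of the HVZ theorem for the semi-relativistic Pauli-Fierz model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hidaka and Hiroshima determined the essential spectrum of the
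semi-relativistic Pauli-Fierz Hamiltonian
$$H=\sqrt{(p-A)^2+M^2}+V+\hf,\qquad M\geq0,$$
for a confining potential $V$ and a photon dispersion relation with infimum
$m>0$. It equals $[E+m,\infty)$, where $E=\inf\sigma(H)$. We give a short proof
of this theorem under weaker hypotheses. The Heinz inequality, combined with
one cutoff in the particle position and the photon number, shows that $H$ is
a norm resolvent limit of Hamiltonians in which only finitely many photon
modes are coupled. Their essential spectra can be read off, and both
inclusions pass to the limit. The case $M=0$ needs no separate argument.
\end{abstract}

\section{Introduction}

The Pauli-Fierz model describes a charged particle minimally coupled to a
quantized radiation field $A$. Its state space is $\HH=L^2(\RR^d)\otimes\FF$,
with $\FF$ a boson Fock space, and its Hamiltonian is
$\frac1{2M}(p-A)^2+V+\hf$. Here $p=-i\nabla_x$, $V$ is an external potential,
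and $\hf$ is the energy of free photons with dispersion relation $\omega$.
With a relativistic kinetic energy one obtains the semi-relativistic
Pauli-Fierz (SRPF) Hamiltonian
\begin{equation}\label{H}
H=\sqrt{(p-A)^2+M^2}+V+\hf .
\end{equation}
The interaction now sits under a square root, which for $M=0$ is the
absolute value $|p-A|$.

Let $V$ be confining, $m=\inf\omega>0$ and $E=\inf\sigma(H)$. Hidaka and
Hiroshima \cite[Theorem 2.8]{HH16} proved the HVZ-type theorem
\begin{equation}\label{hvz}
\ess(H)=[E+m,\infty)\qquad\text{for every }M\geq0 .
\end{equation}
It implies that $H$ has a ground state. Their proof of the inclusion
$\subset$ uses a partition of unity on a doubled Fock space, the
Helffer-Sj\"ostrand formula, and resolvent bounds obtained by functional
integration. For $\supset$ they construct Weyl sequences from the ground
state. Both parts rely on the domain estimates of \cite{HH15}, and both reach
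$M=0$ as a limit of $M>0$.

The purpose of this paper is to prove \eqref{hvz} without these tools. The
idea is to commute a cutoff only with the first order operator $p-A$, where
the computation is elementary, and to let the Heinz inequality carry the
estimate to the quadratic form of $H$. This gives a comparison
\begin{equation}\label{idea}
(H+1)^{-1}\leq c\,(H'+1)^{-1}+\eta
\end{equation}
between two SRPF Hamiltonians with different couplings and dispersion
relations. We use it for two purposes.
\begin{description}
\item[1.] Comparison with the uncoupled Hamiltonian shows that a model with
finitely many photon modes has compact resolvent.
\item[2.] Comparison with a discretized Hamiltonian gives norm resolvent
convergence.
\end{description}
Then \eqref{hvz} follows by inspecting the discretized Hamiltonians.

We now describe earlier work and what we take from it. For the
non-relativistic model, ground states were constructed in \cite{BFS,GLL}. For
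linearly coupled massive models, \eqref{hvz} was proved by Derezi\'nski and
G\'erard \cite{DG}, whose localization method is the one used in
\cite{HH16}. Georgescu \cite{Ge} gave a $C^*$-algebraic treatment, which also
exploits stability under norm resolvent limits. For the SRPF model, Miyao
and Spohn \cite{MS} located the bottom of the essential spectrum at fixed
total momentum and small coupling. The theorem of \cite{HH16} is the starting
point of \cite{HHS}, where a ground state is constructed for $M=m=0$.

Discretizing the field to obtain a spectral gap is an old method. It goes
back to Glimm and Jaffe \cite{GJ}; see also \cite{AH,BFS}. The work closest to
ours in this respect is that of K\"onenberg, Matte and Stockmeyer \cite{KMS},
who applied it to an SRPF atom with spin and $M>0$. They control the
discretization error by exponential localization and by estimates on the sign
function of the Dirac operator. Operator monotonicity of the square root was
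used for SRPF energy inequalities in \cite{MS}, where the idea is credited to
Lieb and Loss, and in \cite[Lemma 3.2]{HS}. Deducing resolvent convergence
from form estimates for a map close to the identity is in the spirit of Post
\cite{Po}. Our contribution is the inequality \eqref{idea}, which we have not
found in the literature, and the resulting proof of \eqref{hvz}.

Section 2 defines $H$ and states the theorem. Section 3 proves \eqref{idea},
and Section 4 deduces the theorem. The Appendix contains the two classical
facts on self-adjoint operators that we need, with their proofs.

\section{Definitions and the main theorems}

Fix $d\geq2$ and $M\geq0$. Let $\FF(W)=\oplus_{l\geq0}\otimes_s^lW$ be the
boson Fock space over $W=\oplus^{d-1}L^2(\RR^d)$, and put
$\HH=L^2(\RR^d)\otimes\FF(W)$. We omit identity factors in tensor products.
The number operator is $N=d\Gamma(1)$. For $f\in W$, the creation operator
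$\ad(f)$ raises $N$ by one, and $a(f)=\ad(f)^*$. Both satisfy
\begin{equation}\label{Nbound}
\|a^\sharp(f)\Phi\|\leq\|f\|\,\|(N+1)^{1/2}\Phi\|,\qquad\Phi\in D(N^{1/2}).
\end{equation}

\begin{assumption}\label{Aomega}
$\omega:\RR^d\to\RR$ is continuous, $\inf\omega=m>0$ and $\sup\omega=\infty$.
\end{assumption}

We regard $\omega$ as a multiplication operator in $W$ and set
$\hf=d\Gamma(\omega)$. Thus $\hf\geq mN$. Let $e^1(k),\dots,e^{d-1}(k)$ be a
measurable orthonormal basis of $k^\perp$, and let $\hat\varphi$ be an
ultraviolet cutoff function.

\begin{assumption}\label{Aphi}
$\hat\varphi/\sqrt\omega\in L^2(\RR^d)$.
\end{assumption}

The form factor $G=(G_1,\dots,G_d)$ and the radiation field are
\begin{equation}\label{G}
G_\mu(x)=\bigoplus_{r=1}^{d-1}
\frac{\hat\varphi(k)e^r_\mu(k)e^{-ik\cdot x}}{\sqrt{2\omega(k)}},
\qquad
A_\mu(x)=\ad(G_\mu(x))+a(G_\mu(x)).
\end{equation}
Each $G_\mu:\RR^d\to W$ is bounded, and is continuous by dominated
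convergence. The operator $A_\mu$ acts in $\HH=L^2(\RR^d;\FF(W))$ by
$(A_\mu\Psi)(x)=A_\mu(x)\Psi(x)$.

Let $\DD=D(|p|)\cap D(N^{1/2})$, with the norm
$\||p|\Psi\|+\|(N+1)^{1/2}\Psi\|$. The operators $p_\mu-A_\mu$ are symmetric
on $\DD$, so
$$\Psi\mapsto\big((p_1-A_1)\Psi,\dots,(p_d-A_d)\Psi,M\Psi\big)\in\HH^{d+1}$$
is closable. Let $K_G=\sqrt{(p-A)^2+M^2}$ be the absolute value of its
closure. Then $K_G\geq0$ is self-adjoint, $\DD$ is a core for it, and
\begin{equation}\label{K}
\|K_G\Psi\|^2=\sum_{\mu=1}^d\|(p_\mu-A_\mu)\Psi\|^2+M^2\|\Psi\|^2,
\qquad\Psi\in\DD .
\end{equation}

\begin{assumption}\label{AV}
$0\leq V\in L^1_{\rm loc}(\RR^d)$, and $V(x)\to\infty$ as $|x|\to\infty$.
\end{assumption}

For a self-adjoint operator $S\geq0$ we write $S[\Psi]=\|S^{1/2}\Psi\|^2$,
with the value $+\infty$ if $\Psi\notin D(S^{1/2})$.

\begin{definition}\label{def}
The SRPF Hamiltonian $H=H(G,\omega)$ is the non-negative self-adjoint
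operator with the quadratic form
$$H[\Psi]=K_G[\Psi]+V[\Psi]+d\Gamma(\omega)[\Psi].$$
\end{definition}

This form is closed, being a sum of closed non-negative forms. It is finite
on the dense algebraic tensor product of $C_{\rm c}^\infty(\RR^d)$ and
$D(\hf)$.

\begin{remark}
The hypotheses of \cite{HH16} imply ours. That paper also requires
$\omega\in C^1$ with bounded gradient, $\omega(k)\to\infty$,
$\omega^{3/2}\hat\varphi\in L^2$,
$\hat\varphi(-k)=\overline{\hat\varphi(k)}$, bounded $\partial_\mu V$ and
$\partial_\mu^2V$, and $D(V)\subset D(|x|)$. Under those hypotheses its
Hamiltonian is our $H$, for the following reason. There $(p-A)^2$ is
essentially self-adjoint on $\mathscr C=D(p^2)\cap\bigcap_lD(N^l)$, so
$\mathscr C$ is a core for the square root defined there, and that square root
satisfies \eqref{K} on $\mathscr C$. As $\mathscr C$ is dense in $\DD$, it is
also a core for $K_G$. Hence the two square roots coincide. The Hamiltonian of
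\cite{HH16} is the operator sum $K_G+V+\hf$, which is a restriction of $H$.
Being self-adjoint \cite{HH15}, it equals $H$. These two self-adjointness
statements serve only to match the definitions. They are not used below.
\end{remark}

Set $E=\inf\sigma(H)$.

\begin{theorem}[HVZ theorem]\label{main}
Under Assumptions \ref{Aomega}, \ref{Aphi} and \ref{AV}, and for every
$M\geq0$,
$$\ess(H)=[E+m,\infty).$$
\end{theorem}

\begin{corollary}[Ground state]
Under the same assumptions, $E$ is an isolated eigenvalue of $H$ of finite
multiplicity.
\end{corollary}

\begin{proof}
$E$ belongs to $\sigma(H)$ but, by Theorem \ref{main}, not to $\ess(H)$.
\end{proof}

Uniqueness and spatial decay of the ground state are separate matters. They
are quoted in \cite{HH16} from \cite{Hi14}, and we do not revisit them.

\section{Localization}

Definition \ref{def} makes sense for any separable Hilbert space $W$, any
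self-adjoint operator $\omega\geq m$ in $W$, and any bounded continuous maps
$G_\mu:\RR^d\to W$. In this section we work in that generality, with $V$, $M$
and $m$ fixed. We write
$$\|G\|_L=\sum_{\mu=1}^d\ \sup_{|x|\leq L}\|G_\mu(x)\|,\qquad0<L\leq\infty .$$

\subsection{A commutator estimate}

Let $\theta$ be the function equal to $1$ on $[0,1]$, to $2-s$ on $[1,2]$,
and to $0$ on $[2,\infty)$. For $R>0$ define
$$J_R=\theta\Big(\frac{|x|+N}{R}\Big).$$
On the $l$-photon sector, $J_R$ is multiplication by the Lipschitz function
$\theta((|x|+l)/R)$ of $x$. Hence $0\leq J_R\leq1$, $J_R\DD\subset\DD$, and
$J_R$ commutes with $V$ and with every $d\Gamma(\omega)$.

\begin{lemma}\label{comm}
Let $G$ and $G'$ be two form factors, and set
$$\delta=\delta_R(G,G')=\frac dR+2\sqrt{2R+1}\,
\Big(\frac{\|G\|_\infty}{R}+\|G-G'\|_{2R}\Big).$$
Then $\|K_{G'}J_R\Psi\|\leq\|K_G\Psi\|+\delta\|\Psi\|$ for all $\Psi\in\DD$.
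\end{lemma}

\begin{proof}
Write $J=J_R$, and let $A'$ be the field with form factor $G'$. On $\DD$,
$$(p_\mu-A'_\mu)J=J(p_\mu-A_\mu)+C_\mu,\qquad
C_\mu=[p_\mu,J]-[A_\mu,J]+(A_\mu-A'_\mu)J .$$
By \eqref{K} and the triangle inequality in $\HH^{d+1}$, it suffices to show
that $\sum_\mu\|C_\mu\|\leq\delta$.

Since $\theta$ has Lipschitz constant $1$, we have $\|[p_\mu,J]\|\leq1/R$.
Next,
$$[\ad(G_\mu(x)),J]=\ad(G_\mu(x))
\Big\{\theta\Big(\frac{|x|+N}R\Big)-\theta\Big(\frac{|x|+N+1}R\Big)\Big\}.$$
The factor in braces is bounded by $1/R$ and vanishes for $N\geq2R$. By
\eqref{Nbound}, this commutator has norm at most
$\sqrt{2R+1}\,R^{-1}\sup_x\|G_\mu(x)\|$. Taking adjoints gives the same bound
for $[a(G_\mu(x)),J]$. Finally, $|x|\leq2R$ and $N\leq2R$ on the range of $J$,
so \eqref{Nbound} gives
$$\|(A_\mu-A'_\mu)J\|\leq2\sqrt{2R+1}\sup_{|x|\leq2R}\|G_\mu(x)-G'_\mu(x)\|.$$
Adding these bounds over $\mu$ yields $\delta$.
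\end{proof}

\subsection{Comparison of resolvents}

Put
$$\eta_R=\sup\big\{(1+V(x)+ml)^{-1/2}:\ x\in\RR^d,\ l=0,1,2,\dots,\
|x|+l\geq R\big\}.$$
Assumption \ref{AV} gives $\eta_R\to0$ as $R\to\infty$.

\begin{lemma}\label{compare}
Let $H=H(G,\omega)$ and $H'=H(G',\omega')$, where $\omega'\leq\kappa\omega$ as
forms for some $\kappa\geq1$. Then, for every $R>0$,
\begin{equation}\label{key}
(H+1)^{-1}\leq c\,(H'+1)^{-1}+2\eta_R,\qquad
c=\kappa\Big(1+\sqrt{\delta_R(G,G')}\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $J=J_R$, $\delta=\delta_R(G,G')$, $r=(H+1)^{-1}$ and $r'=(H'+1)^{-1}$.
Let $S=(1+\sqrt\delta)(K_G+\sqrt\delta)$. For $\Psi\in\DD$, Lemma \ref{comm},
the Cauchy-Schwarz inequality and $K_G\geq0$ give
$$\|K_{G'}J\Psi\|^2\leq(1+\delta)\big(\|K_G\Psi\|^2+\delta\|\Psi\|^2\big)
\leq\|S\Psi\|^2 .$$
Since $\DD$ is a core for $S$, the Heinz inequality (Proposition \ref{heinz})
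yields
$$K_{G'}[J\Psi]\leq S[\Psi]
=(1+\sqrt\delta)\big(K_G[\Psi]+\sqrt\delta\,\|\Psi\|^2\big),\qquad\Psi\in\HH .$$
Also $V[J\Psi]\leq V[\Psi]$ and
$d\Gamma(\omega')[J\Psi]\leq\kappa\,d\Gamma(\omega)[\Psi]$, because $J$ is a
contraction commuting with $V$ and $d\Gamma(\omega')$. Adding, we get
$$(H'+1)[J\Psi]\leq c\,(H+1)[\Psi].$$
Thus $B=(H'+1)^{1/2}Jr^{1/2}$ is everywhere defined, with $\|B\|^2\leq c$, and
\begin{equation}\label{JrJ}
JrJ=r'^{1/2}BB^*r'^{1/2}\leq c\,r' .
\end{equation}

It remains to remove $J$. Since $J=1$ where $|x|+N\leq R$, we have
$$(1-J)^2\leq\eta_R^2(1+V+mN)\leq\eta_R^2(H+1)$$
as forms. Hence $\|(1-J)r\|\leq\|(1-J)r^{1/2}\|\leq\eta_R$, so
$r-JrJ=(1-J)r+Jr(1-J)$ has norm at most $2\eta_R$. Together with \eqref{JrJ},
this proves \eqref{key}.
\end{proof}

\begin{lemma}\label{compact}
If $\dim W<\infty$, then $H(G,\omega)$ has compact resolvent.
\end{lemma}

\begin{proof}
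Let $r_0=(H(0,\omega)+1)^{-1}$, and let $X,Y,Z$ be the spectral projections of
$|x|,|p|,N$ for the interval $[0,L]$. Since $H(0,\omega)\geq|p|+V+mN$, each of
$(1-X)r_0^{1/2}$, $(1-Y)r_0^{1/2}$ and $(1-Z)r_0^{1/2}$ tends to zero in norm
as $L\to\infty$. Hence $XYZr_0^{1/2}\to r_0^{1/2}$ in norm. Now $XY$ is
Hilbert-Schmidt on $L^2(\RR^d)$, and $Z$ has finite rank on $\FF(W)$. So
$r_0$ is compact.

Let $r=(H(G,\omega)+1)^{-1}$, and let $\Psi_j$ be unit vectors tending weakly
to zero. By \eqref{key} with $G'=0$ and $\omega'=\omega$,
$$\limsup_{j\to\infty}\|r^{1/2}\Psi_j\|^2
\leq c\lim_{j\to\infty}(\Psi_j,r_0\Psi_j)+2\eta_R=2\eta_R$$
for every $R$. Therefore $r^{1/2}\Psi_j\to0$, and $r$ is compact.
\end{proof}

\section{HVZ-type theorem}

We return to the $W$, $\omega$ and $G$ of Section 2. For an integer $n\geq1$
set
$$\omega_n=\frac mn\Big\lfloor\frac{n\omega}{m}\Big\rfloor,\qquad
\Lambda_n=\Big\{m,\ m+\frac mn,\ m+\frac{2m}n,\ \dots\Big\}.$$
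Then $\omega_n$ takes its values in $\Lambda_n$, and
$\omega_n\leq\omega\leq(1+\frac1n)\omega_n$. For $s\in\Lambda_n$ we have
$\omega_n=s$ on the set $\{s<\omega<s+m/n\}$, which is open and non-empty by
Assumption \ref{Aomega}. So $W$ has an orthonormal basis $f_1,f_2,\dots$ of
eigenvectors of $\omega_n$ in which every eigenvalue $s\in\Lambda_n$ occurs
infinitely often.

The projections onto ${\rm span}\{f_1,\dots,f_j\}$ converge strongly to the
identity, hence uniformly on the compact sets $\{G_\mu(x):|x|\leq n\}$. Choose
one of them, $P_n$, such that $G_n=(P_nG_1,\dots,P_nG_d)$ satisfies
$\|G-G_n\|_n\leq1/n$. From now on the subscript of $G_n$ refers to this
approximation. Note that $\|G_n\|_\infty\leq\|G\|_\infty$. Define
$$H_n=H(G_n,\omega_n),\qquad E_n=\inf\sigma(H_n).$$

\begin{lemma}\label{conv}
$\|(H_n+1)^{-1}-(H+1)^{-1}\|\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Fix $R$. Both $\delta_R(G,G_n)$ and $\delta_R(G_n,G)$ have upper limit, as
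$n\to\infty$, at most
$$\varepsilon_R=\big(d+2\sqrt{2R+1}\,\|G\|_\infty\big)/R .$$
Apply \eqref{key} to $(H,H_n)$ and to $(H_n,H)$, with $\kappa=1+1/n$. Since
both resolvents lie between $0$ and $1$, we obtain
$$\limsup_{n\to\infty}\|(H_n+1)^{-1}-(H+1)^{-1}\|
\leq(1+\sqrt{\varepsilon_R})^2-1+2\eta_R .$$
The right-hand side tends to zero as $R\to\infty$.
\end{proof}

\begin{lemma}\label{discrete}
$E_n+\Lambda_n\subset\ess(H_n)\subset[E_n+m,\infty)$.
\end{lemma}

\begin{proof}
Let $W_n=P_nW$ and $\KK=L^2(\RR^d)\otimes\FF(W_n)$, so that
$\HH\cong\KK\otimes\FF(W_n^\perp)$. Let $h$ be the Hamiltonian
$H(G_n,\omega_n|_{W_n})$ in $\KK$. It has compact resolvent by Lemma
\ref{compact}.

Let $\{\Phi_\nu\}$ be the occupation number basis of $\FF(W_n^\perp)$ built
from the $f_j$ that lie in $W_n^\perp$. Each $\Phi_\nu$ is an eigenvector of
$N$ and of $d\Gamma(\omega_n)$; call the latter eigenvalue $s_\nu$. The vacuum
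has $s_\nu=0$, and every other $\Phi_\nu$ has $s_\nu\geq m$. Each
$s\in\Lambda_n$ equals $s_\nu$ for infinitely many one-photon vectors, since
only finitely many $f_j$ were removed.

Write $\HH=\bigoplus_\nu\KK\otimes\Phi_\nu$. The projections onto the summands
commute with $p$ and $N$, so the elements of $\DD$ with finitely many
components are dense in $\DD$. Since $G_n$ takes values in $W_n$, the form
\eqref{K} for $G_n$ is, on these elements, a direct sum of copies of the
corresponding form in $\KK$. Taking closures, $K_{G_n}$ is a direct sum of
copies of the kinetic energy of $h$. The potential also acts in the same way
on every summand, while $d\Gamma(\omega_n)$ acts as
$d\Gamma(\omega_n|_{W_n})+s_\nu$. Therefore
$$H_n\cong\bigoplus_\nu\,(h+s_\nu).$$
In particular, $E_n$ is the lowest eigenvalue of $h$. The vacuum summand has no
essential spectrum, and the sum of the others is bounded below by $E_n+m$.
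This gives the second inclusion. For $s\in\Lambda_n$, the number $E_n+s$ is an
eigenvalue of infinitely many summands, which gives the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{conv} and Proposition \ref{limit}, $E_n\to E$, and $\ess(H)$
consists of the limits of convergent sequences $\lambda_n\in\ess(H_n)$. By
Lemma \ref{discrete}, every such limit is at least $E+m$. Conversely, let
$\lambda\geq E+m$, and choose $t_n\in\Lambda_n$ within $m/n$ of $\lambda-E$.
Then $E_n+t_n\in\ess(H_n)$ by Lemma \ref{discrete}, and $E_n+t_n\to\lambda$.
\end{proof}

\section{Appendix}

Both results below are classical. We include the proofs to make the paper
self-contained.

\subsection{The Heinz inequality}

The following is the case of exponent $1/2$ of the inequality of Heinz and
Kato \cite{He,Ka}. The proof is the usual one by the $K$-method of
interpolation theory \cite{BL}.

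\begin{proposition}\label{heinz}
Let $S,S'\geq0$ be self-adjoint and let $\|J\|\leq1$. Suppose that
$J\Phi\in D(S')$ and $\|S'J\Phi\|\leq\|S\Phi\|$ for all $\Phi$ in a core of
$S$. Then $S'[J\Psi]\leq S[\Psi]$ for every $\Psi$.
\end{proposition}

\begin{proof}
For $t>0$ put
$$k_S(t,\Psi)=\inf_{\Phi\in D(S)}\big(\|\Psi-\Phi\|^2+t^2\|S\Phi\|^2\big).$$
Minimizing pointwise in a spectral representation of $S$ gives
$k_S(t,\Psi)=(\Psi,t^2S^2(1+t^2S^2)^{-1}\Psi)$. Since
$\int_0^\infty s^2(1+t^2s^2)^{-1}dt=\pi s/2$ for $s\geq0$, Tonelli's theorem
yields
$$S[\Psi]=\frac2\pi\int_0^\infty k_S(t,\Psi)\,\frac{dt}{t^2}\in[0,\infty],$$
and likewise for $S'$. The infimum defining $k_S$ may be restricted to the
given core. Using $J\Phi$ as a trial vector, we get
$k_{S'}(t,J\Psi)\leq k_S(t,\Psi)$. Integration in $t$ finishes the proof.
\end{proof}

\subsection{Limits of essential spectra}

\begin{proposition}\label{limit}
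Let $H_n,H\geq0$ be self-adjoint operators in an infinite-dimensional Hilbert
space, and suppose that $r_n=(H_n+1)^{-1}$ converges in norm to
$r=(H+1)^{-1}$. Then $\inf\sigma(H_n)\to\inf\sigma(H)$. Moreover,
$\lambda\in\ess(H)$ if and only if there are $\lambda_n\in\ess(H_n)$, for $n$
large, with $\lambda_n\to\lambda$.
\end{proposition}

\begin{proof}
The first claim follows from $\|r\|=(1+\inf\sigma(H))^{-1}$ and the same
formula for $r_n$. For a bounded self-adjoint $B$ and $t\in\RR$, the spectral
theorem gives
$${\rm dist}(t,\ess(B))=\inf_{(\Psi_j)}\ \limsup_{j\to\infty}\|(B-t)\Psi_j\|,$$
where the infimum is over orthonormal sequences. Hence
${\rm dist}(t,\ess(r_n))\to{\rm dist}(t,\ess(r))$. So $t\in\ess(r)$ if and
only if $t$ is a limit of points $t_n\in\ess(r_n)$. The homeomorphism
$\lambda\mapsto(1+\lambda)^{-1}$ of $[0,\infty)$ onto $(0,1]$ carries
$\ess(H)$ onto $\ess(r)\setminus\{0\}$, and likewise for $H_n$. The second
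claim follows.
\end{proof}

\end{document}
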